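\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Exact supersaturation in Kneser graphs\\ up to constant density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few disjoint pairs can a family of $\ell$ sets from $\binom{[n]}{k}$ have? This question, asked by Ahlswede in 1980, is the case $t=0$ of supersaturation in the Erd\H{o}s--S\'os problem. We show that there is an absolute constant $c>0$ such that, for all $n$, $k$ and $\ell\le c\binom nk$, the exact minimum is attained by the first $\ell$ sets in the lexicographic order. This confirms a conjecture of Bollob\'as and Leader for all families of density at most $c$ or at least $1-c$. The earlier general theorems require density $O(n^{-1/2})$ and $k=O(\sqrt n)$. We also deduce an asymptotically sharp supersaturation result for pairs with intersection exactly $t$ when $k$ is much larger than $\sqrt n$.
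\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $\binom Xk$ stands for the collection of $k$-element subsets ($k$-sets) of a set $X$. A \emph{star} is the family of all sets from $\binom{[n]}k$ that contain a given element.

By the theorem of Erd\H os, Ko and Rado~\cite{EKR}, for $n\ge 2k$ any family $\ff\subset\binom{[n]}k$ that is larger than a star contains two disjoint sets. The Erd\H os--S\'os problem asks for the corresponding threshold when the forbidden intersection size is $t$ rather than $0$. Both questions concern the independence number of the graph $G(n,k,t)$ on $\binom{[n]}k$, in which two sets are adjacent if they share exactly $t$ elements. The graph $G(n,k,0)$ is the Kneser graph. Past the threshold, one wants to count the forbidden pairs:
\begin{quote}
how few edges of $G(n,k,t)$ can $\ell$ of its vertices span?
\end{quote}
Let $\rho_t(\ff)$ be the number of edges spanned by $\ff$, and let $\rho_t(\ell)$ be its minimum over all families of size $\ell$. We abbreviate $\rho=\rho_0$.

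Recently, Kupavskii and Shubin~\cite{KS} found the order of magnitude of $\rho_t(\ell)$ for fixed $t\ge1$ and $k\ge 2t+3$, as $n\to\infty$. In particular, they showed that $\rho_t(\ell)$ becomes comparable with the number of edges in a random family as soon as $\ell$ exceeds the independence number by a constant factor. They also found the exact value when the excess over the independence number is $o(n^{k-2t-1})$. See~\cite{CS} for later work on $G(n,3,1)$.

The oldest case of the problem, and the subject of this paper, is $t=0$. For families in $2^{[n]}$ it was treated by Frankl~\cite{F77} and Ahlswede~\cite{Ahl}, and the uniform question was raised in~\cite{Ahl}. For $k=2$ the answer is the theorem of Ahlswede and Katona~\cite{AK}. For general $k$, Bollob\'as and Leader~\cite{BL} conjectured that the minimum is attained by a \emph{ball}, that is, by a family lying between $\{F:|F\cap[r]|\ge j\}$ and $\{F:|F\cap[r+1]|\ge j\}$ for some $r,j$. For sparse families they predicted $j=1$. Put
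$$\cU_r=\Big\{F\in\binom{[n]}k: F\cap[r]\ne\emptyset\Big\},$$
and let $\cL(\ell)$ consist of the first $\ell$ sets of $\binom{[n]}k$ in the lexicographic order, in which $F$ precedes $G$ if $\min (F\triangle G)\in F$. Each $\cU_r$ is an initial segment of this order, so the prediction says that $\cL(\ell)$ is optimal.

Das, Gan and Sudakov~\cite{DGS} proved that $\cL(\ell)$ is optimal for $\ell\le|\cU_r|$ provided $n>108k^2r(k+r)$. Balogh, Das, Liu, Sharifzadeh and Tran~\cite{BDLST} proved the same for $n\ge Ck^2r^3$. They also showed that the conjecture may fail for $n=3k-1$, so some restriction is necessary. Each of the two conditions forces $kr=O(\sqrt n)$. Thus these theorems apply only to families of density $O(n^{-1/2})$, and do not apply at all if $k$ is much larger than $\sqrt n$. The size $\ell=\binom{n-1}{k-1}+1$ was settled by Katona, Katona and Katona~\cite{KKK}, and approximate results were obtained by Frankl, Kohayakawa and R\"odl~\cite{FKR}.

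In this paper, we replace both conditions by the linear one, $n\ge Ckr$. Equivalently, we solve Ahlswede's problem exactly up to a constant density, for all $n$ and $k$ at once.

\subsection{Results}

We first record the upper bound. With the convention $\binom ab=0$ for $a<b$, put
$$\lambda_i=\binom{n-k}k-\binom{n-k-i}k,\qquad
\Lambda_r(\ell)=\sum_{i=1}^{r-1}\lambda_i\binom{n-i-1}{k-1}+\lambda_r\big(\ell-|\cU_r|\big).$$
Note that $0=\lambda_0\le\lambda_1\le\lambda_2\le\ldots$

\begin{Claim}\label{clalex}
If $\cU_r\subset\ff\subset\cU_{r+1}$, then $\rho(\ff)=\Lambda_r(|\ff|)$.
\end{Claim}

\begin{proof}
Sets with the same least element intersect. There are $\binom{n-i-1}{k-1}$ sets with least element $i+1$, and each of them is disjoint from exactly $\lambda_i$ members of $\cU_i$.
\end{proof}

Our main result is as follows.

\begin{Theorem}\label{thmmain}
There is an absolute constant $c>0$ such that the following holds for all positive integers $n,k$ with $n\ge 2k$.
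\begin{itemize}
\item[(i)] If $\ell\le c\binom nk$, then $\rho(\ell)=\rho(\cL(\ell))$.
\item[(ii)] If $\ell\ge(1-c)\binom nk$, then $\rho(\ell)$ is attained by the last $\ell$ sets in the lexicographic order.
\end{itemize}
\end{Theorem}

After reversing the order of $[n]$, the family in (ii) is a ball with $j=k$. Hence the Bollob\'as--Leader conjecture holds in both ranges. We deduce Theorem~\ref{thmmain} from the following explicit form of part (i).

\begin{Theorem}\label{thmlin}
There is an absolute constant $\eta>0$ such that, for all positive integers $n,k,r$ with $(r+1)k\le\eta n$ and all $\ell$ with $|\cU_r|\le\ell\le|\cU_{r+1}|$, we have
$$\rho(\ell)=\Lambda_r(\ell).$$
\end{Theorem}

The range in Theorem~\ref{thmmain} is best possible up to the value of $c$. Indeed, already for $k=2$ and large $n$, the family $\cL(\ell)$ is not optimal at any fixed density strictly between $1/2$ and $1$, see~\cite{AK}. Our $c$ is very small, and we do not settle the densities between $c$ and $1-c$.

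The link of a $t$-set in $G(n,k,t)$ is a Kneser graph, and this lets us pass to all $t$ at the cost of an error term. Let $e(n,k,t)$ be the number of edges of $G(n,k,t)$.

\begin{Theorem}\label{thmt}
There is an absolute constant $c'>0$ such that, if $0\le t<k$, $r\ge0$, $(r+1)k\le c'n$ and $|\cU_r|\le\ell\le|\cU_{r+1}|$, then
$$0\le\rho_t(\cL(\ell))-\rho_t(\ell)\le\frac{2t(r+1)}n\, e(n,k,t).$$
In particular, fix $t\ge0$ and $y>0$, and suppose that $k/n\to0$, $k^2/n\to\infty$ and $\ell\sim y\binom{n-1}{k-1}$. Then
$$\rho_t(\ell)=\Big(\lfloor y\rfloor\big(2y-\lfloor y\rfloor-1\big)+o(1)\Big)\frac{k^2}{n^2}\,e(n,k,t).$$
\end{Theorem}

For a random family of this size, the factor in the large parentheses is $y^2+o(1)$. So, in contrast with the case of fixed $k$ in~\cite{KS}, here the minimum becomes comparable with the random count only past the size of a star, whatever $t$ is.

Section~\ref{sec2} contains the tools and an outline of the argument. Theorem~\ref{thmlin} is proved in Section~\ref{sec3}, and Theorems~\ref{thmmain} and~\ref{thmt} are deduced from it in Section~\ref{sec4}.

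\section{Preliminaries}\label{sec2}

For two families, $\rho(\cX,\cY)$ denotes the number of ordered pairs $(X,Y)\in\cX\times\cY$ with $X\cap Y=\emptyset$. A family $\ff\subset\binom{[n]}k$ is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. The next fact is standard, and we include a proof for completeness.

\begin{Claim}\label{clashift}
Let $k\ge2$. For each $\ell$, the value $\rho(\ell)$ is attained by a shifted family.
\end{Claim}

\begin{proof}
Fix $i<j$. Split the $k$-sets that contain exactly one of $i,j$ into couples $\{R\cup\{i\},R\cup\{j\}\}$. Whenever $R\cup\{j\}$ is the only member of $\ff$ in its couple, replace it by $R\cup\{i\}$. A set that contains both or neither of $i,j$ is disjoint from both sets of a couple or from neither. The two sets of a couple intersect. Finally, the number of disjoint pairs between two couples can change only if each of them contains exactly one member of $\ff$, and then it becomes $0$. So $\rho(\ff)$ does not increase. It follows that an optimal family with the smallest $\sum_{F\in\ff}\sum_{x\in F}x$ is shifted.
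\end{proof}

Let $Z$ be a finite set, and let $f,g$ be real functions on $\binom Za$ and $\binom Zb$, respectively. Define
$$D_Z(f,g)=\E\, f(A)g(B),$$
where $(A,B)$ is a uniformly random pair of disjoint subsets of $Z$ of sizes $a$ and $b$. Expectations of functions are taken with respect to the uniform measure, and $\|f\|^2=\E f^2$. We identify a family with its indicator function, restricted to the subsets of $Z$. For a family $\cX$ of $a$-sets, $\mu_Z(\cX)$ is the proportion of $a$-subsets of $Z$ that belong to $\cX$. The index $Z$ is omitted if $Z=[n]$.

We use the spectrum of the Kneser graph, computed by Lov\'asz~\cite{Lov}. For $n\ge2k$, every function $g$ on $\binom{[n]}k$ has an orthogonal decomposition $g=g_0+\ldots+g_k$ such that
\begin{equation}\label{eqspec}
D(f,g)=\sum_{j=0}^k(-1)^j\prod_{i=0}^{j-1}\frac{k-i}{n-k-i}\cdot\E f_jg_j .
\end{equation}
Here $g_0=\E g$, and $g_1$ is the projection of $g$ on the span of the functions $\chi_i-k/n$, where $\chi_i(F)$ is the indicator of $i\in F$.

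\begin{Lemma}\label{lemmix}
Let $|Z|\ge2k$, and let each of $f,g$ be a function on $\binom Zk$ or on $\binom Z{k-1}$. Then
$$\big|D_Z(f,g)-\E f\cdot\E g\big|\le\frac k{|Z|-k}\,\|f\|\,\|g\|.$$
\end{Lemma}

\begin{proof}
For two functions on $k$-sets, this follows from~\eqref{eqspec} and the Cauchy--Schwarz inequality. A function on $(k-1)$-sets may be replaced by its average over the $(k-1)$-subsets of a $k$-set. This preserves $D_Z$ and the expectation, and does not increase the norm.
\end{proof}

For sparse families, the error term in Lemma~\ref{lemmix} can be multiplied by the largest relative degree. For $\cX\subset\binom{[n]}k$, put
$$\beta(\cX)=\max_{i\in[n]}\frac{|\{X\in\cX:i\in X\}|}{\binom{n-1}{k-1}}.$$
The following lemma is in the spirit of the spectral approach to stability of Friedgut~\cite{Fri}, Filmus~\cite{Fil}, and Das and Tran~\cite{DT}.

\begin{Lemma}\label{lemone}
For every $\eps>0$ there is $\eta_1(\eps)>0$ with the following property. Let $\cX,\cY\subset\binom{[n]}k$ have no common members, and put $g=1_\cX-1_\cY$. If $k/n\le\eta_1(\eps)$ and $\mu(\cX)+\mu(\cY)\le\eta_1(\eps)$, then
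$$D(g,g)\ge(\E g)^2-\frac kn\Big(\big(\beta(\cX)+\eps\big)\mu(\cX)+\big(\beta(\cY)+\eps\big)\mu(\cY)\Big).$$
\end{Lemma}

\begin{proof}
Put $p=k/n$ and $\sigma=\mu(\cX)+\mu(\cY)=\|g\|^2$, and let
$$a_i=\E[g\mid i\in F]-\E g,\qquad V=p\sum_{i=1}^na_i^2.$$
We have $\sum_ia_i=0$ and $\E\, g(\chi_i-p)=pa_i$. The functions $\chi_i$ have variance $p(1-p)$ and pairwise covariance $-p(1-p)/(n-1)$. Hence $g_1=\frac{n-1}{n-k}\sum_ia_i\chi_i$ and $\|g_1\|^2=\frac{n-1}{n-k}V$. In particular, $V\le\sigma$. For $p\le1/4$, formula~\eqref{eqspec} gives
\begin{equation}\label{eqV}
D(g,g)\ge(\E g)^2-\frac p{1-p}\|g_1\|^2-\Big(\frac p{1-p}\Big)^3\sigma\ge(\E g)^2-p(V+5p\sigma).
\end{equation}
Take $\delta\in(0,1)$. We bound the contributions to $V$ of the small and of the large $a_i$ separately.

Let $c_i=a_i$ if $|a_i|\le\delta$, and $c_i=0$ otherwise. Put $V_0=p\sum_ic_i^2$ and $L=\sum_ic_i(\chi_i-p)$, so that $\E\, gL=V_0$. The variable $L$ is the centered sum of $k$ numbers sampled from $c_1,\ldots,c_n$ without replacement. By a theorem of Hoeffding~\cite[Theorem~4]{Hoe}, the expectation of a convex function of such a sum does not decrease if we sample with replacement instead. The resulting independent centered summands are at most $2\delta$ in absolute value and have total variance at most $V_0$. Therefore $\E L^4\le4\delta^2V_0+3V_0^2$, and H\"older's inequality gives
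$$V_0^4\le\sigma^3\,\E L^4\le\sigma^3(4\delta^2V_0+3V_0^2).$$
Thus $V_0^3\le8\delta^2\sigma^3$ or $V_0^2\le6\sigma^3$. In both cases, $V_0\le(2\delta^{2/3}+\sqrt{6\sigma})\sigma$.

Next, let $H=\{i:a_i>\delta\}$. From $V\le\sigma$ we get $p|H|\le\sigma/\delta^2$. Let $x_i=\E[1_\cX\mid i\in F]$. Since $j\le1+\binom j2$ for all integers $j\ge0$,
$$p\sum_{i\in H}x_i=\E\big[1_\cX(F)\,|F\cap H|\big]\le\mu(\cX)+\E\binom{|F\cap H|}2\le\mu(\cX)+(p|H|)^2.$$
For $i\in H$ we have $0<a_i\le x_i+\sigma$, and so $a_i^2\le\beta(\cX)x_i+3\sigma$. It follows that
$$p\sum_{i\in H}a_i^2\le\beta(\cX)\mu(\cX)+4\sigma^2/\delta^4.$$
The indices with $a_i<-\delta$ satisfy the same bound with $\cY$ in place of $\cX$. Altogether,
$$V\le\beta(\cX)\mu(\cX)+\beta(\cY)\mu(\cY)+\big(2\delta^{2/3}+\sqrt{6\sigma}+8\sigma/\delta^4\big)\sigma.$$
Substitute this into~\eqref{eqV}, choose $\delta$ with $2\delta^{2/3}\le\eps/2$, and then choose $\eta_1(\eps)$ small enough.
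\end{proof}

\subsection{Sketch of the proof}

We compare an optimal shifted family $\ff$ with $\cU_{r+1}$. Splitting a shifted family according to its traces on $[r+1]$ is borrowed from Frankl's work~\cite{F13} on the Erd\H os matching conjecture. Let $\bb$ consist of the members of $\ff$ that avoid $[r+1]$. The family $\ff$ can gain over $\cL(\ell)$ only through disjoint pairs $(M,B)$, where $B\in\bb$ and $M$ is missing from one of the first $r$ stars. We have to show that other disjoint pairs outweigh this gain.

Lemma~\ref{lemone} implies that $\bb$ is much smaller than a star. For large $k$ this is far from sufficient. The neighborhood of a vertex then has density at most $e^{-k^2/n}$, so even a tiny family may fill it completely. We therefore measure densities inside three disjoint random parts of the ground set. This is related to the use of random matchings in~\cite{FKR} and~\cite{FK}, but our parts have size linear in $n$. Place $M$ in the first part and $B$ in the second.
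\begin{enumerate}
\item If both local densities are small, we look at the sets of the $(r+1)$-st star in the third part. Such a set forms a costly pair with $B$ if it belongs to $\ff$, and with $M$ if it does not.
\item If one of the densities is not negligible, then shiftedness forces many costly pairs inside that part alone. They outweigh the gain when the other density is much smaller.
\item If neither density is negligible, we use that the two parts are almost independent and that $\bb$ is rarely dense in a random part.
\end{enumerate}
Each estimate is a fraction of the total cost, with no additive error. This is why we obtain an exact result.

\section{Proof of Theorem~\ref{thmlin}}\label{sec3}

The case $k=1$ is trivial, so let $k\ge2$. Fix the constants
$$J=10^5,\qquad \tau=\frac1{2^{13}J},\qquad \zeta=\frac{\tau}{2J^2}.$$
Throughout this section, $\eta$ is sufficiently small in terms of these constants. Put
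$$s=r+1,\quad Y=[n]\setminus[s],\quad N=|Y|,\quad p=\frac kn,\quad q=\frac k{N-2k+1}.$$
We have $sp\le\eta$ and $p\le q\le2p$. In view of Claims~\ref{clalex} and~\ref{clashift}, we may assume for a contradiction that some shifted family $\ff$ of size $\ell$ satisfies $\rho(\ff)<\Lambda_r(\ell)$.

\subsection{Comparison with a union of stars}\label{sec31}

Define $\bb=\ff\setminus\cU_s$ and $\cM=\cU_s\setminus\ff$. For $i\in[s]$, let
$$\cM_i=\Big\{R\in\binom Y{k-1}:R\cup\{i\}\notin\ff\Big\},\qquad\text{and let}\qquad \cA=\binom Y{k-1}\setminus\cM_s.$$
Since $\ff$ is shifted, the following properties hold.
\begin{itemize}
\item[(S1)] Every $(k-1)$-subset of a member of $\bb$ belongs to $\cA$.
\item[(S2)] We have $\cM_i\subset\cM_s$ for all $i\in[s]$.
\item[(S3)] If $M\in\cM$ and $i\in M\cap[s]$, then every $R\in\binom Y{k-1}$ that contains $M\cap Y$ belongs to $\cM_i$.
\end{itemize}
For (S3), note that $M$ is obtained from $R\cup\{i\}$ by replacing some elements of $Y$ by elements of $[s]$.

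A $k$-set with exactly $j$ elements in $[s]$ is disjoint from $\lambda_{s-j}$ members of $\cU_s$. This number equals $\lambda_s$ for the sets in $\bb$, and is at most $\lambda_r$ for the sets in $\cM$. Expanding $1_\ff=1_{\cU_s}+1_\bb-1_\cM$, we obtain
$$\rho(\ff)\ge\rho(\cU_s)+\lambda_s|\bb|-\lambda_r|\cM|+\rho(\bb)+\rho(\cM)-\rho(\cM,\bb).$$
By Claim~\ref{clalex}, $\Lambda_r(\ell)=\rho(\cU_s)+\lambda_r(|\bb|-|\cM|)$. Also, $\lambda_s-\lambda_r=\binom{N-k}{k-1}$. So our assumption implies
\begin{equation}\label{eqDelta}
\Delta:=\binom{N-k}{k-1}|\bb|+\rho(\bb)+\rho(\cM)-\rho(\cM,\bb)<0.
\end{equation}

\begin{Claim}\label{clasmall}
We have $|\bb|<\zeta\binom{n-1}{k-1}$.
\end{Claim}

\begin{proof}
Put $\eps=\zeta^2/20$ and $\theta=\mu_Y(\cM_s)$. Write $\mu(\bb)=xp$ and $\mu(\cM)=(x+u)p$. We need to show that $x<\zeta$. Since $|\cM|-|\bb|=|\cU_s|-\ell$, we have $0\le u\le1$. In particular, $\mu(\bb)\le\mu(\cM)\le sp\le\eta$.

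A random $k$-set through a given element contains some other element of $[s]$ with probability at most $sp\le\eps$. Together with (S2), this gives $\beta(\cM)\le\theta+\eps$. It also gives $x+u\ge\theta(1-\eps)\ge\theta-\eps$. By (S1), $\beta(\bb)\le1-\theta$. Finally,
$$\frac{\binom{N-k}{k-1}}{\binom{n-k}k}=\frac k{n-k}\cdot\frac{\binom{n-k-s}{k-1}}{\binom{n-k-1}{k-1}}\ge p\Big(1-\frac{(s-1)(k-1)}{n-k-1}\Big)\ge(1-2\eps)p.$$
Let $g=1_\bb-1_\cM$. The last three terms of $\Delta$ add up to $\frac12\binom nk\binom{n-k}kD(g,g)$. Divide~\eqref{eqDelta} by $\frac12\binom nk\binom{n-k}kp^2$ and apply Lemma~\ref{lemone}. We get
\begin{align*}
0&>2(1-2\eps)x+u^2-(1-\theta+\eps)x-(\theta+2\eps)(x+u)\\
&\ge x-u(\theta-u)-\eps(7x+2).
\end{align*}
If $1-u\le x/2$, then $u(\theta-u)\le u(1-u)\le x/2$. Otherwise, $u(\theta-u)\le u(x+\eps)\le x-x^2/2+\eps$. In both cases,
$$\tfrac12\min\{x,x^2\}<\eps(7x+3).$$
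If $x\ge\zeta$, then the left-hand side is at least $\zeta x/2$, while the right-hand side is at most $10\eps x/\zeta=\zeta x/2$. This is a contradiction.
\end{proof}

\subsection{Densities in a random part}\label{sec32}

Let $z=\lfloor N/J\rfloor$. Since $\eta$ is small, we have $z\ge2k$ and
\begin{equation}\label{eqz}
\frac kz\le\frac k{z-k}\le2Jq.
\end{equation}
For $Z\in\binom Yz$, define three local densities
$$a(Z)=\mu_Z(\cA),\qquad b(Z)=\frac{\mu_Z(\bb)}q,\qquad m(Z)=\sum_{i=1}^r\mu_Z(\cM_i),$$
and two local costs
$$X(Z)=\frac{D_Z(\cA,\bb)}q+\frac{D_Z(\bb,\bb)}{q^2},\qquad W(Z)=\sum_{1\le i<j\le s}D_Z(\cM_i,\cM_j).$$
Let $(Z_1,Z_2,Z_3)$ be a uniformly random triple of pairwise disjoint $z$-subsets of $Y$, and put $X=\E X(Z_1)$ and $W=\E W(Z_1)$. By symmetry, any two of the families $\cA,\bb,\cM_i$, say $\cX$ and $\cY$, satisfy
\begin{equation}\label{eqavg}
D_Y(\cX,\cY)=\E\, D_{Z_1}(\cX,\cY)=\E\,\mu_{Z_1}(\cX)\mu_{Z_2}(\cY).
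\end{equation}
Since $1-a(Z)=\mu_Z(\cM_s)$, it follows that
\begin{equation}\label{eqthird}
\E\, b(Z_2)a(Z_3)\le X,\qquad \E\, m(Z_1)\big(1-a(Z_3)\big)\le W.
\end{equation}

We now restate~\eqref{eqDelta} in these terms.

\begin{Claim}\label{clagain}
We have $\E\, m(Z_1)b(Z_2)>\frac14(X+W)$.
\end{Claim}

\begin{proof}
Let $T=\binom Nk\binom{N-k}k$ be the number of ordered pairs of disjoint $k$-subsets of $Y$. For the sizes $(k-1,k)$ the corresponding number is $qT$. For the sizes $(k-1,k-1)$ it is $\frac{k^2T}{(N-2k+1)(N-2k+2)}\ge q^2T/2$. As $\rho(\cM)\ge\sum_{i<j}\rho(\cM_i,\cM_j)$, identity~\eqref{eqavg} yields
\begin{equation}\label{eqcost}
\rho(\cA,\bb)+\rho(\bb)+\rho(\cM)\ge\tfrac12q^2T(X+W).
\end{equation}

Split $\rho(\cM,\bb)$ according to the trace $P=M\cap[s]$ of the set $M\in\cM$. The trace $P=\{s\}$ contributes
$$\rho(\cM_s,\bb)=\binom{N-k}{k-1}|\bb|-\rho(\cA,\bb).$$
Any other trace has least element $i\le r$. Let $|P|=j\le k$, and fix $B\in\bb$. By (S3), the proportion of $(k-j)$-sets $Q\subset Y\setminus B$ with $P\cup Q\in\cM$ is at most $\mu_{Y\setminus B}(\cM_i)$. Moreover, $\binom{N-k}{k-j}\le q^{j-1}\binom{N-k}{k-1}$. So $P$ contributes at most $q^{j-1}\rho(\cM_i,\bb)$. The sum of $q^{|P|-1}$ over all $P$ with least element $i$ is at most $(1+q)^s\le2$. Therefore the traces other than $\{s\}$ contribute at most
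$$2\sum_{i=1}^r\rho(\cM_i,\bb)=2q^2T\,\E\, m(Z_1)b(Z_2).$$
Combining this with~\eqref{eqcost}, we get
$$\Delta\ge q^2T\Big(\tfrac12(X+W)-2\,\E\, m(Z_1)b(Z_2)\Big).$$
The claim now follows from~\eqref{eqDelta}.
\end{proof}

Next, we show that a part in which $m$ or $b$ is not negligible has a large cost.

\begin{Claim}\label{clalocal}
Let $Z\in\binom Yz$.
\begin{itemize}
\item[(i)] If $m(Z)\ge\tau$, then $m(Z)^2\le4W(Z)$.
\item[(ii)] If $b(Z)\ge\tau$, then $b(Z)^2\le32JX(Z)$.
\end{itemize}
\end{Claim}

\begin{proof}
We write $a,b,m$ for $a(Z),b(Z),m(Z)$.

(i) Consider the function $h=\sum_{i=1}^r1_{\cM_i}$ on $\binom Z{k-1}$. By (S2), $D_Z(\cM_i,\cM_i)\le D_Z(\cM_i,\cM_s)$, and hence $D_Z(h,h)\le2W(Z)$. We have $\E h=m$ and $\|h\|^2\le sm$. So Lemma~\ref{lemmix} and~\eqref{eqz} give
$$2W(Z)\ge m^2-2Jqs\cdot m\ge m^2/2,$$
because $2Jqs\le4J\eta\le\tau/2$.

(ii) If $b\ge4J$, then Lemma~\ref{lemmix} and~\eqref{eqz} give
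$$X(Z)\ge\frac{D_Z(\bb,\bb)}{q^2}\ge b^2-2Jb\ge\frac{b^2}2.$$

Suppose that $b<4J$ and $a\le b/(16J)$. By (S1), the largest relative degree of $\bb\cap\binom Zk$ on the ground set $Z$ is at most $a\binom z{k-1}/\binom{z-1}{k-1}\le2a$. Both $k/z$ and $\mu_Z(\bb)$ are at most $4Jq$, so we may apply Lemma~\ref{lemone} on $Z$, with $\cY=\emptyset$ and $\eps=\tau/(8J)$. This gives
$$X(Z)\ge\frac{D_Z(\bb,\bb)}{q^2}\ge b^2-2J(2a+\eps)b\ge\frac{b^2}2.$$

Finally, suppose that $a>b/(16J)$. Then $ab\ge\tau^2/(16J)\ge16J^2q$, since $\eta$ is small. By Lemma~\ref{lemmix},
\[
X(Z)\ge\frac{D_Z(\cA,\bb)}q\ge ab-2J\sqrt{qab}\ge\frac{ab}2\ge\frac{b^2}{32J}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}\label{sec33}

Write $m_1=m(Z_1)$, $b_2=b(Z_2)$ and $a_3=a(Z_3)$. We bound the contributions to $\E\, m_1b_2$ of three events, which together cover all outcomes.

\medskip
\emph{Case 1: $m_1\le1/16$ and $b_2\le1/16$.} Here
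$$m_1b_2=m_1b_2a_3+m_1b_2(1-a_3)\le\tfrac1{16}\big(b_2a_3+m_1(1-a_3)\big).$$
By~\eqref{eqthird}, this event contributes at most $\frac1{16}(X+W)$.

\medskip
\emph{Case 2: one of $m_1,b_2$ exceeds $1/16$, and the other is less than $\tau$.} We use Claim~\ref{clalocal}. If $b_2>1/16$, then
$$m_1b_2\le16\tau b_2^2\le512J\tau X(Z_2)=\tfrac1{16}X(Z_2).$$
If $m_1>1/16$, then $m_1b_2\le16\tau m_1^2\le64\tau W(Z_1)\le\frac1{16}W(Z_1)$. So this event also contributes at most $\frac1{16}(X+W)$.

\medskip
\emph{Case 3: $m_1\ge\tau$ and $b_2\ge\tau$.} Let $m^+$ and $b^+$ be the functions on $\binom Yz$ obtained from $m$ and $b$ by replacing all values below $\tau$ by $0$. The contribution of this event is $D_Y(m^+,b^+)$. By Claim~\ref{clalocal},
$$\|m^+\|\,\|b^+\|\le\sqrt{4W\cdot32JX}\le\sqrt{32J}\,(X+W).$$
Since $\binom Nk\ge(1-sp)\binom nk$ and $q\ge p$, Claim~\ref{clasmall} gives $\E\, b=\mu_Y(\bb)/q\le2\zeta$. By Markov's inequality, $b^+$ is nonzero with probability at most $2\zeta/\tau=J^{-2}$, and hence $\E\, b^+\le\|b^+\|/J$. Now apply Lemma~\ref{lemmix} to $z$-subsets of $Y$, noting that $z/(N-z)\le2/J$:
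\begin{align*}
D_Y(m^+,b^+)&\le\E\, m^+\cdot\E\, b^++\frac2J\|m^+\|\,\|b^+\|\le\frac3J\|m^+\|\,\|b^+\|\\
&\le3\sqrt{\frac{32}J}\,(X+W)\le\frac1{16}(X+W).
\end{align*}

\medskip
Adding up the three cases, we get $\E\, m_1b_2\le\frac3{16}(X+W)$. As $X+W\ge0$, this contradicts Claim~\ref{clagain}. Theorem~\ref{thmlin} is proved.

\section{Proofs of Theorems~\ref{thmmain} and~\ref{thmt}}\label{sec4}

\subsection{Proof of Theorem~\ref{thmmain}}

Put $c=\eta/4$, and let $\ell\le c\binom nk$. If $\ell\le|\cU_1|$, then $\cL(\ell)$ has no disjoint pairs. Otherwise, choose $r\ge1$ with $|\cU_r|<\ell\le|\cU_{r+1}|$. Then
$$c\ge\mu(\cU_r)\ge1-(1-r/n)^k\ge1-e^{-rk/n},$$
so $rk/n\le2c$ and $(r+1)k\le\eta n$. Part (i) now follows from Theorem~\ref{thmlin} and Claim~\ref{clalex}.

The Kneser graph is regular, so the difference between $\rho(\ff)$ and $\rho\big(\binom{[n]}k\setminus\ff\big)$ depends only on $|\ff|$. Hence a family is optimal if and only if its complement is optimal, and (ii) follows from (i).

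\subsection{Proof of Theorem~\ref{thmt}}

Put $c'=c/16$. We first check that the linear function $\Lambda_r$ is a lower bound for families of every size.

\begin{Claim}\label{claall}
If $(r+1)k\le c'n$, then every $\cG\subset\binom{[n]}k$ satisfies
$$0\le\rho(\cG)-\Lambda_r(|\cG|)\le2e(n,k,0).$$
\end{Claim}

\begin{proof}
Write $e=e(n,k,0)=\frac12\binom nk\binom{n-k}k$, $x=\mu(\cG)$ and $p=k/n$. We have $\lambda_r\le2rp\binom{n-k}k$ and $0\le\rho(\cU_r)\le\lambda_r|\cU_r|$. Therefore
$$-e\le-\lambda_r|\cU_r|\le\Lambda_r(|\cG|)\le\lambda_r|\cG|\le cxe/4.$$
This gives the upper bound, since $\rho(\cG)\le e$. If $x>c$, then Lemma~\ref{lemmix} gives $\rho(\cG)\ge(x^2-2px)e\ge cxe/2$, and the lower bound follows. If $x\le c$, then $\rho(\cG)\ge\rho(\cL(|\cG|))$ by Theorem~\ref{thmmain}. By Claim~\ref{clalex}, the function $\ell\mapsto\rho(\cL(\ell))$ has nondecreasing slopes $\lambda_i$, and $\Lambda_r$ is one of its linear pieces. Hence $\rho(\cL(|\cG|))\ge\Lambda_r(|\cG|)$.
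\end{proof}

For a $t$-set $T$, let $\ff(T)=\{F\setminus T:T\subset F\in\ff\}$. Counting pairs according to their intersection, we get
$$\rho_t(\ff)=\sum_{T\in\binom{[n]}t}\rho(\ff(T)),\qquad e(n,k,t)=\binom nt e(n-t,k-t,0).$$
Let $\Lambda_r'$ be the function $\Lambda_r$ for the parameters $n-t$ and $k-t$. Claim~\ref{claall} applies to these parameters, because $\frac{k-t}{n-t}\le\frac kn$. If $|\ff|=\ell$, then $\sum_T|\ff(T)|=\ell\binom kt$. Since $\Lambda_r'$ is linear, we conclude that
\begin{equation}\label{eqlinks}
\rho_t(\ff)\ge\sum_T\Lambda_r'\big(|\ff(T)|\big)=\binom nt\Lambda_r'\bigg(\frac{\ell\binom kt}{\binom nt}\bigg).
\end{equation}

Now let $\ff=\cL(\ell)$. If $T\cap[r+1]=\emptyset$, then $\rho(\ff(T))=\Lambda_r'(|\ff(T)|)$ by Claim~\ref{clalex}. The remaining sets $T$ form at most a $t(r+1)/n$ fraction of $\binom{[n]}t$. By Claim~\ref{claall}, the two sides of~\eqref{eqlinks} then differ by at most $\frac{2t(r+1)}ne(n,k,t)$. This proves the first statement of the theorem.

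In the second statement, $r$ is bounded and $1/n=o(p^2)$, where $p=k/n$. So $\rho_t(\ell)$ equals the right-hand side of~\eqref{eqlinks} up to $o(p^2)e(n,k,t)$. Since $\frac{k-t}{n-t}\sim p\to0$, the definition of $\Lambda_r'$ shows that this right-hand side is
$$\big(r(r-1)+2r(y-r)+o(1)\big)p^2e(n,k,t).$$
For large $n$ we have $r=\lfloor y\rfloor$, unless $y$ is an integer and $r=y-1$. In either case,
$$r(r-1)+2r(y-r)=\lfloor y\rfloor\big(2y-\lfloor y\rfloor-1\big),$$
which completes the proof.

\end{document}
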